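\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\rmd}{\mathrm d}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Slit spheres]{Slit spheres and Zehmisch's geometric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a direct proof of Zehmisch's theorem that a closed Riemannian
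  manifold has a non-constant closed geodesic of length at most $\pi/2$
  whenever its unit codisc bundle fits symplectically into the unit
  cylinder. The proof uses one family of holomorphic discs and the coarea
  formula. It covers embeddings defined only near the cosphere bundle,
  applies to every metric, and yields a geodesic that is non-zero in real
  homology.
\end{abstract}

\maketitle


\section{Introduction\label{intro}}

Suppose that the unit codisc bundle of a circle $(S^1,g)$ has been placed
in the unit disc $D$ in an area preserving way. Close up $D$ to a sphere of
area $\pi+\varepsilon$. The zero section cuts this sphere into two discs,
and the smaller one has at most half the area. This disc contains one half
of the codisc bundle, whose area is the length of the circle. Hence
\[
\length_g(S^1)\leq\frac{\pi}{2}.
\]
The purpose of this note is to carry out the same argument in all
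dimensions.

Let $(Q,g)$ be a closed Riemannian manifold of dimension $n$, and write
$\inf(g)$ for the least length of a non-constant closed geodesic. The main
result of Zehmisch's article \cite{zeh14} is the inequality
\[
\inf(g)\leq\frac{\pi}{2}
\]
for unit codisc bundles that embed symplectically into
$Z=D\times\C^{n-1}$. For $n\geq2$ an embedding of a neighbourhood of the
unit cosphere bundle is enough. The result is announced there for all
metrics, while \cite[Corollary 3.3]{zeh14} assumes that no closed geodesic
is contractible. We prove both versions without this assumption, see
Corollary \ref{main}.

Zehmisch deduces the inequality from the value of his link capacity on
$Z$. That value rests on the work of Geiges and Zehmisch
\cite{geizeh12,geizeh13}, who find null-homologous Reeb links by letting
holomorphic spheres degenerate in a symplectic cobordism. Cieliebak and
Mohnke \cite{cielmoh} stretch the neck in order to break a line in
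$\C P^n$ into several pieces, and obtain an analogous inequality for
non-positively curved metrics. Neck stretching for discs
\cite[Theorem 3.1]{zeh13}, combined with Chekanov's theorem \cite{chek98},
applies to the codisc bundle of any metric, but gives the bound $\pi$
instead of $\pi/2$.

Our argument uses compact curves for one fixed almost complex structure.
It needs no Reeb orbits, punctured curves or holomorphic buildings, no
generic metric or almost complex structure, and no gluing of holomorphic
curves. In Section \ref{area} we slit a holomorphic sphere along a segment
that lies in a Lagrangian submanifold. This starts a family of discs that
has to break, and one of the pieces has at most half the area of the
sphere. In Section \ref{length} the coarea formula bounds the area of that
piece from below by the length of a loop. From the theory of holomorphic
curves we quote only the Fredholm theory of the Cauchy--Riemann operator
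and Gromov compactness for discs.

Several ideas are borrowed. That a family of discs with only one end must
bubble is Gromov's argument against exact Lagrangian submanifolds
\cite{grom85}, and closing up the cylinder is also his. Selecting the
smallest piece of a broken sphere follows \cite{cielmoh}. It is well known
that a family of discs can end in a sphere through the Lagrangian
submanifold, see \cite{abou12,fooo}; the slit makes this end explicit.
Lemma \ref{slice} is a homological version of the reverse isoperimetric
inequality of Groman and Solomon \cite{grosol}, cf.\ Duval's proof
\cite{duval} and, for the device of collapsing a subset, the appendix of
\cite{abou21}.


\section{Halving the area\label{area}}

Let $n\geq2$. Give $\C P^1=\C\cup\{\infty\}$ a positive area form of total
area $a$, and give
\[
X_0=\C P^1\times\C^{n-1}
\]
the product symplectic form and the product complex structure. The
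coordinates are $w_1,\ldots,w_n$, and $H=\{w_1=\infty\}$. We form a
{\bf modification} $(X,\omega,J)$ of $X_0$ by replacing a compact domain
in $\C^n\cap\{\im w_2<-1\}$ by a compact manifold with the same boundary.
Here $\omega$ is a symplectic form, $J$ is a compatible almost complex
structure, and both are the product structures outside the new piece. In
particular, $X$ contains $H$ and the region $\{\im w_2>-1\}$ of $X_0$.

Let $\D\subset\C$ be the closed unit disc, and let $L\subset X$ be a closed
Lagrangian submanifold. The {\bf area} of a disc
$u\co(\D,\partial\D)\to(X,L)$ is $\int u^*\omega$. We call $u$
{\bf essential} if its boundary is non-zero in $H_1(L;\R)$. We write
$u_j=w_j\circ u$ where this is defined.

We use Gromov compactness in the following form, see
\cite{fra08,frazeh,ivshe}. A sequence $u^{\nu}$ of $J$-holomorphic discs
in a fixed class $A\in H_2(X,L)$, with images in a fixed compact set, has a
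subsequence that converges to a stable map. The non-constant components of
the limit are finitely many $J$-holomorphic spheres and discs whose classes
add up to $A$. Suppose that there is only one of them. If it is a sphere,
the diameter of $u^{\nu}(\partial\D)$ tends to zero. If it is a disc, then
$u^{\nu}\circ\varphi^{\nu}$ converges in $C^{\infty}$ for suitable
automorphisms $\varphi^{\nu}$ of $\D$.

\begin{thm}
  \label{half}
  Let $(X,\omega,J)$ be a modification of $X_0$ such that $\omega$ is
  exact on $X\setminus H$. Let $L\subset X\setminus H$ be a closed
  Lagrangian submanifold that coincides with $\R^n$ near $0\in\C^n$. Then
  $L$ bounds an essential $J$-holomorphic disc of area at most $a/2$.
\end{thm}

\begin{proof}
  Let $B_t\subset\C^n$ be the open ball of radius $t$ about $0$. Choose
  $\delta\in(0,\tfrac14)$ such that $L$ and $\R^n$ agree in $B_{4\delta}$.
  For $0<c<4\delta$ the {\bf slit sphere}
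  \[
  v_c(z)=\Big(c\,\frac{(1-z)^2}{4z},0,\ldots,0\Big)
  \]
  is a holomorphic disc with boundary on $L$. Its first component maps
  $\partial\D$ onto $[-c,0]$, and the interior of $\D$ biholomorphically
  onto $\C P^1\setminus[-c,0]$.

  Consider the Hilbert manifold of maps $u\co(\D,\partial\D)\to(X,L)$ of
  class $W^{3,2}\subset C^1$ that satisfy
  \begin{equation}
    \label{norm}
    u(1)=0,\qquad u(0)\in H,\qquad
    \partial_x(1/u_1)(0)\in(0,\infty),
  \end{equation}
  where $x=\re z$. Let $\BB$ be the connected component that contains the
  slit spheres. Like them, every $u\in\BB$ has area $a$, intersection
  number $1$ with $H$, and null-homologous boundary in $L$. Set
  \[
  \MM=\{u\in\BB\,|\,\bar\partial_Ju=0\},\qquad
  \VV_t=\{u\in\BB\,|\,u(\partial\D)\subset B_t\}.
  \]

  \emph{Step 1. Every $u\in\MM\cap\VV_{4\delta}$ is a slit sphere.}
  The function $u_2$ is holomorphic on the open neighbourhood
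  $\Omega=u^{-1}\{\im w_2>-1\}$ of $\partial\D$ in $\D$, and it is real on
  $\partial\D$. The maximum principle gives $\im u_2\leq0$ on $\Omega$, so
  the outward derivative of $\im u_2$ along $\partial\D$ is non-negative.
  By the Cauchy--Riemann equations $\re u_2$ is monotone along this
  circle, hence constant. So $u_2$ vanishes on $\partial\D$, and by
  reflection on the component of $\Omega$ that contains $\partial\D$. This
  component is then closed as well as open, so it is all of $\D$.

  Thus $u$ is a holomorphic map into $X_0$. As it meets $H$ only once,
  \eqref{norm} shows that the only pole of $u_1$ is a simple one at $0$,
  with some residue $c/4>0$. The components of $u-v_c$ are holomorphic on
  $\D$, real on $\partial\D$, and zero at $1$. Therefore $u=v_c$.

  \emph{Step 2. At $v_c$ the linearization of $\bar\partial_J$ on $\BB$ is
  onto, with one-dimensional kernel.}
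  Ignore \eqref{norm} at first. The linearization is the standard
  $\bar\partial$-operator on a sum of line bundles with real boundary
  conditions. Their Maslov indices are $4,0,\ldots,0$, because
  $\partial/\partial w_1$ has a double zero at $\infty$. For a line bundle
  of Maslov index $\mu\geq-1$ over $\D$ this operator is onto, with kernel
  of dimension $\mu+1$, see \cite[Theorem C.1.10]{mcsa}. In the
  coordinates $w_j$ the kernel therefore consists of
  \[
  \big(\alpha z^{-2}+\beta z^{-1}+\gamma_1+\bar\beta z+\bar\alpha z^2,\,
  \gamma_2,\ldots,\gamma_n\big),
  \qquad\alpha,\beta\in\C,\quad\gamma_j\in\R.
  \]
  On this space of dimension $n+4$ the $n+3$ linearized conditions
  \eqref{norm} say that the value at $1$ vanishes, that $\alpha=0$, and
  that $\beta$ is real. They cut out a line. Hence they are independent on
  the kernel, and the operator stays onto when they are imposed. Since
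  $\BB$ is connected, the Fredholm index is $1$ at every point of $\MM$.

  \emph{Step 3. The set $\MM\setminus\VV_{3\delta}$ is not compact.}
  Suppose that it is. Using cut-off functions choose smooth sections
  $s_1,\ldots,s_k$ of the Hilbert bundle in which $\bar\partial_J$ takes
  its values, such that they vanish on $\VV_{2\delta}$ and span the
  cokernel of the linearization at each point of
  $\MM\setminus\VV_{3\delta}$. Let $Y$ be the set of those zeros
  $(u,\tau)\in(\BB\setminus\VV_{\delta})\times\R^k$ of
  \[
  \bar\partial_Ju+\tau_1s_1(u)+\ldots+\tau_ks_k(u)
  \]
  at which the linearization in $(u,\tau)$ is onto. By Steps 1 and 2, $Y$
  is a manifold of dimension $k+1$ with boundary
  $\{v_{\delta}\}\times\R^k$, and the fibre of the projection $Y\to\R^k$
  over $0$ is the compact set
  \[
  (\MM\setminus\VV_{3\delta})\cup\{v_c\,|\,\delta\leq c\leq3\delta\}.
  \]
  Let $N\subset Y$ be a relatively compact open neighbourhood of this
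  fibre. For small $\tau$ the fibre over $\tau$ misses
  $\overline N\setminus N$, and $(v_{\delta},\tau)\in N$. By Sard's
  theorem we may take $\tau$ to be a regular value. Its fibre then meets
  $N$ in a compact $1$-manifold with exactly one boundary point, which is
  impossible.

  \emph{Step 4. The discs break.}
  Take a sequence $u^{\nu}$ in the closed set $\MM\setminus\VV_{3\delta}$
  that has no convergent subsequence in $\BB$. The maximum principle for
  the coordinates $w_2,\ldots,w_n$ keeps the images in a compact set. Pass
  to a Gromov limit.

  Suppose that the limit has only one non-constant component. It is not a
  sphere, because the curves $u^{\nu}(\partial\D)$ pass through $0$ and
  leave $B_{3\delta}$. So $u^{\nu}\circ\varphi^{\nu}$ converges. These
  maps send $(\varphi^{\nu})^{-1}(0)$ to $H$, which is disjoint from $L$,
  so these points stay away from $\partial\D$. Hence a subsequence of
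  $\varphi^{\nu}$, and with it of $u^{\nu}$, converges in $C^{\infty}$.
  The limit has intersection number $1$ with $H$, so it is transverse to
  $H$ and still satisfies \eqref{norm}. This contradicts the choice of
  $u^{\nu}$.

  So there are at least two non-constant components. None lies in
  $H\cong\C^{n-1}$, so all intersections with $H$ count positively, and
  only one of these components meets $H$. Any other lies in
  $X\setminus H$, where $\omega=\rmd\lambda$. By Stokes's theorem it is a
  disc, and the closed form $\lambda|_{TL}$ has positive integral over its
  boundary. This disc is therefore essential. The boundary classes of all
  components add up to zero, so there is a second essential disc. The two
  have total area at most $a$, and we take the smaller one.
\end{proof}


\section{Bounding the length\label{length}}

Let $(Q,g)$ be a closed Riemannian manifold. Its {\bf systole} $\sys(g)$ is
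the infimum of the lengths of the loops that are non-zero in $H_1(Q;\R)$.
If there are such loops, then by the Arzel\`a--Ascoli theorem the infimum
is attained, necessarily by a closed geodesic. Otherwise $\sys(g)=\infty$.
In both cases $\inf(g)\leq\sys(g)$.

We write $(q,p)$ for the points of $T^*Q$, identify $Q$ with the zero
section, and put
\[
U=\{|p|\leq1\},\qquad M=\partial U.
\]
The Levi-Civita connection splits each tangent space of $T^*Q$ as
$T_qQ\oplus T_q^*Q$. The {\bf Sasaki metric} is the orthogonal sum of $g$
and its dual. It is the metric of an almost complex structure compatible
with $\rmd\lcan$, and both $(q,p)\mapsto q$ and $(q,p)\mapsto|p|$ are
$1$-Lipschitz for it.

To apply Theorem \ref{half} we will pull a small piece of $Q$ out of $U$,
and we need to leave room for this. Fix $\varepsilon\in(0,1)$ and
$q_0\in Q$. Choose a smooth $(1+\varepsilon)$-Lipschitz map
$\kappa\co Q\to Q$ that is homotopic to the identity and constant on an
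open neighbourhood $O$ of $q_0$. For instance, in normal coordinates on a
ball of sufficiently small radius $s_0$ take $x\mapsto h(|x|)\,x/|x|$,
where $h=0$ near $0$, $h(s)=s$ near $s_0$, and
$0\leq h'\leq1+\varepsilon/2$, and extend by the identity. Set
\[
K=\{(q,p)\,|\,q\notin O,\ \varepsilon\leq|p|\leq1\}.
\]

\begin{lem}
  \label{slice}
  Let $(X,\omega)$ be a symplectic manifold that contains $U$ as a smooth
  domain. Let $J$ be a compatible almost complex structure whose metric
  equals the Sasaki metric on $K$. Then every essential $J$-holomorphic
  disc $u$ with boundary on $Q$ satisfies
  \[
  (1-\varepsilon)\sys(g)\leq(1+\varepsilon)\int_{\D}u^*\omega.
  \]
\end{lem}

\begin{proof}
  On $u^{-1}(U)$ write $u=(q,p)$, and set $\rho=|p|$ and
  $f=\kappa\circ q$. For a regular value $t\in(\varepsilon,1)$ of $\rho$
  the set $\{\rho\leq t\}$ is a compact surface bounded by $\partial\D$
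  and $\{\rho=t\}$. Since $f|_{\partial\D}$ is non-zero in $H_1(Q;\R)$, so
  is the restriction of $f$ to one of the circles in $\{\rho=t\}$. This
  loop has length at least $\sys(g)$. Writing $\|\rmd f\|$ for the
  operator norm, we get from the coarea formula
  \[
  (1-\varepsilon)\sys(g)
  \leq\int_{\varepsilon}^1\Big(\int_{\{\rho=t\}}\|\rmd f\|\Big)\rmd t
  =\int_{\{\varepsilon<\rho<1\}}\|\rmd f\|\,|\nabla\rho|\,\rmd x\,\rmd y.
  \]
  Where $q\in O$ the last integrand vanishes. At the remaining points $u$
  lies in $K$. As $u$ is conformal, there we have
  $|\nabla\rho|\leq|\partial_xu|$ and
  $\|\rmd f\|\leq(1+\varepsilon)|\partial_xu|$. Finally,
  $u^*\omega=|\partial_xu|^2\,\rmd x\wedge\rmd y$ on all of $\D$.
\end{proof}

\begin{thm}
  \label{systole}
  Let $(Q,g)$ be a closed Riemannian manifold of dimension $n\geq2$. If a
  neighbourhood of $M$ in $T^*Q$ has a symplectic embedding into $Z$, then
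  \[
  \sys(g)\leq\frac{\pi}{2}.
  \]
\end{thm}

\begin{proof}
  We may assume that $Q$, and hence $M$, is connected. Choose an area form
  on $\C P^1$ that is standard on $D$ and has total area
  $a=\pi+\varepsilon$, so that $Z\subset X_0$. Let $\lambda$ be a
  primitive of the symplectic form $\omega$ on $X_0\setminus H=\C^n$. We
  identify a neighbourhood of $M$ with its image, and arrange
  $M\subset\{\im w_2<-1\}$ by a translation. By the Jordan--Brouwer
  theorem $M$ bounds a compact domain $W\subset\C^n$ with connected
  complement. By convexity $W\subset Z\cap\{\im w_2<-1\}$.

  \emph{Step 1. Replacing $W$ by $U$.}
  (If all of $U$ is embedded, take $X=X_0$ and skip this step.)
  Near $M$ the form $\theta=\lambda-\lcan$ is closed. As $n\geq2$, the
  form $\theta\wedge\omega^{n-1}$ is exact there, and
  \[
  \int_M\lambda\wedge\omega^{n-1}=\int_M\lcan\wedge\omega^{n-1}.
  \]
  The left hand side is positive if $M$ is oriented as $\partial W$, and
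  the right hand side is positive if $M$ is oriented as $\partial U$. So
  $W$ and $U$ lie on the same side of $M$, and we can form
  \[
  X=(X_0\setminus W)\cup U.
  \]

  Next we extend $\theta$ over $U$. With real coefficients, the cokernel
  of $H^1(U)\to H^1(M)$ is the kernel of $H^2(U,M)\to H^2(U)$. The group
  $H^2(U,M)\cong H_{2n-2}(Q)$ vanishes unless $Q$ is an orientable
  surface. In that case it is generated by the Thom class, which maps to
  the Euler class. So $\theta$ extends to a closed form on $U$, unless $Q$
  is the $2$-torus.

  For the $2$-torus use canonical coordinates
  $(q,p)\in\R^2/\Z^2\times\R^2$. For some $b\in\R$ the form
  $\theta-b\,\rmd(\arg p)$ has a closed extension. We extend $\theta$ by
  adding $b\,\chi(p)\,\rmd(\arg p)$ to it, where $\chi$ vanishes near $0$
  and equals $1$ outside a small disc. Then $\rmd\theta$ is supported in
  $\{0<|p|<\varepsilon\}$. It is pointwise a multiple of
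  $\rmd p_1\wedge\rmd p_2$, so that
  $(\rmd\lcan+\rmd\theta)^2=(\rmd\lcan)^2$.

  In all cases $\rmd(\lcan+\theta)$ extends $\omega$ to a symplectic form
  on $X$ that is exact on $X\setminus H$ and equals $\rmd\lcan$ near
  $Q\cup K$.

  \emph{Step 2. Pulling out a piece of $Q$.}
  Choose a compatible almost complex structure $J$ on $X$ that induces the
  Sasaki metric on $K$ and is the product structure outside a small
  neighbourhood of $U$. Then $(X,\omega,J)$ is a modification of $X_0$.

  The points $q_0$ and $0\in\C^n$ are joined by a path in
  $X\setminus(H\cup K)$: leave $U$ along the fibre over $q_0$ and continue
  in $\C^n\setminus W$. In a connected symplectic manifold any two germs
  of Darboux charts are related by a compactly supported Hamiltonian
  diffeomorphism. Indeed, move one centre to the other, join the germ
  $\phi$ of the transition map to the identity using $\phi(tx)/t$ and the
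  connectedness of $\mathrm{Sp}(2n)$, and cut off the generating
  Hamiltonian. We apply this to a chart at $q_0$ in which $Q$ is $\R^n$
  and to the standard chart at $0$. The result is a symplectomorphism
  $\psi$ with compact support in $X\setminus(H\cup K)$ such that
  $L=\psi(Q)$ coincides with $\R^n$ near $0$.

  By Theorem \ref{half}, $L$ bounds an essential $J$-holomorphic disc $u$
  of area at most $a/2$. The disc $\psi^{-1}\circ u$ has boundary on $Q$,
  is essential, and has the same area. It is holomorphic for $\psi^*J$,
  which equals $J$ on $K$. Lemma \ref{slice} gives
  \[
  (1-\varepsilon)\sys(g)\leq(1+\varepsilon)\,\frac{\pi+\varepsilon}{2}.
  \]
  Now let $\varepsilon$ tend to $0$.
\end{proof}

Let $Z_R$ be the symplectic cylinder of radius $R$ in $\C^n$.

\begin{cor}
  \label{main}
  Let $(Q,g)$ be any closed Riemannian manifold of dimension $n\geq1$.
  Assume that the codisc bundle of radius $r$ has a symplectic embedding
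  into $Z_R$, or that $n\geq2$ and some neighbourhood of the cosphere
  bundle of radius $r$ has one. Then
  \[
  2r\inf(g)\leq2r\sys(g)\leq\pi R^2.
  \]
\end{cor}

\begin{proof}
  For $n=1$ the codisc bundle has area $2r\length_g(Q)$, which cannot
  exceed $\pi R^2$. Let $n\geq2$, and let $\Phi$ embed a neighbourhood of
  the cosphere bundle of radius $r$ into $Z_R$. Then
  $(q,p)\mapsto R^{-1}\Phi(q,R^2p)$ embeds a neighbourhood of the unit
  cosphere bundle of $(r/R^2)^2g$ symplectically into $Z$, and Theorem
  \ref{systole} applies. If the open or closed codisc bundle of radius $r$
  embeds, use this for all radii $r'<r$.
\end{proof}

\begin{rem}
  The constant is optimal in every dimension, as the embeddings for flat
  tori in \cite[Section 3]{zeh14} show.
\end{rem}


\end{document}
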